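# MODULAR THEORY, NULL ENERGY AND THE CONFORMAL SYMMETRY OF SCALING LIMITS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every ultraviolet and every infrared scaling limit of a four-dimensional Wightman theory is shown to have a traceless stress tensor and to obey the conformal Ward identities. We assume that the stress tensor of the given theory scales canonically, that it dominates the generators of the half-sided modular inclusions of null cuts, and that the potential of its trace obeys an energy bound. No scale invariance, dilation current or discrete spectrum of dimensions is assumed. In particular, invariance under a single dilation implies conformal symmetry. The proof also gives a strict $a$-theorem.

## Introduction

This paper deals with the emergence of space-time symmetries at the two ends of a renormalization group trajectory.

Brunetti, Guido and Longo [2] showed that a geometric behaviour of the modular groups is enough to produce Poincaré or conformal symmetry. In the conformal case their hypothesis concerns double cones, and it is equivalent to the conclusion. Here we start from a modular property that is expected in every theory with a stress tensor, conformal or not. It concerns wedges deformed along a null plane [6, 10, 16]. We show that it forces conformal symmetry on the scaling limits.

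The question goes back to Wilson [23], who pointed out that a trajectory might approach a limit cycle rather than a fixed point. In two dimensions this is excluded by the arguments of Zamolodchikov [25] and Polchinski [19]. In four dimensions, Komargodski and Schwimmer [12] gave a physical derivation of the $a$-theorem conjectured by Cardy [5]. Luty, Polchinski and Rattazzi [15] used their method to argue that all perturbative asymptotics are conformal. Non-perturbative arguments for exactly scale invariant theories were given in [8, 15, 24]. Their difficult step is to pass from the vanishing of dilaton amplitudes to a *local* field $L$ with $T^\mu{}_\mu=\Box L$.

The closest result known to us is the recent preprint [18], see also [17]. It derives local conformal symmetry from exact invariance under all dilations, for theories with a local dilation current and a discrete spectrum of dimensions of finite multiplicity. That proof, like ours, passes through the localization of the vector $L\Omega$.

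A scaling limit is not known in advance to have any of these properties. It could be a point on a cycle or on a chaotic trajectory. Our Theorem 2.4 covers all scaling limits, and scale invariance is part of its conclusion. Our hypotheses on the stress tensor differ from those of [18], so neither theorem contains the other.

The argument runs as follows. The improper vector $L(0)\Omega$ spreads its null energy over the generators of a null plane according to a positive measure $\mu$. The triviality of a class of local cocycles, special to four dimensions, makes the second moment of $\mu$ finite. This step is inspired by the sum rule of Hartman and Mathys [11], who assume conformal end points. Since the second moment is dimensionless, $\mu$ disappears in every scaling limit. Modular theory then turns this fact into locality.

Section 1 treats the local cocycles. Section 2 contains the assumptions and the results. The measure $\mu$ is studied in section 3, and the symmetry is reconstructed in section 4.

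## 1. Local solutions of the Ward identity

Let $\eta$ be the Minkowski metric on $\mathbb R^4$. We denote symmetric tensor test functions by $h$, vector fields by $\zeta$ and the Lie derivative by $\mathcal L_\zeta$. For a pair $C=(C_2,C_3)$ of symmetric translation invariant forms, bilinear and trilinear respectively, set

$$\mathcal WC=\Big(C_2(\mathcal L_\zeta\eta,h),\ \ C_3(\mathcal L_\zeta\eta,h,h')+C_2(\mathcal L_\zeta h,h')+C_2(h,\mathcal L_\zeta h')\Big).$$

The second and third variations at $\eta$ of a diffeomorphism invariant functional satisfy the cocycle condition $\mathcal WC=0$. A form is *local of order $d$* if it is the integral of a constant coefficient differential expression with $d$ derivatives in all.

The following lemma is a linearized version of Lovelock's theorem [14].

**1.1 Lemma.** *A symmetric local trilinear form of order 4 that vanishes whenever one argument is $\mathcal L_\zeta\eta$ is zero.*

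**Proof.** Its symbol $A$ is a homogeneous polynomial of degree 4 in momenta with $p_1+p_2+p_3=0$. We regard it as a form in six vectors, two for each $h_i$. It vanishes if a vector of the $i$-th pair equals $p_i$.

Expand $A$ at $p_1=0$. The constant term vanishes. The linear term is a three-index tensor, symmetric in one pair of indices and antisymmetric in another, so it vanishes too. The same holds at $p_2=0$ and at $p_3=0$. Hence $A$ has bidegree $(2,2)$ in any two of the momenta.

It follows that $A(p_1,p_2)$ is invariant under $p_2\to p_2+p_1$ and $p_1\to p_1+p_2$. Being a polynomial, it is invariant under $SL(2,\mathbb R)$. Therefore $A$ vanishes if any of the six vectors lies in the span of $p_1,p_2$.

Take a basis with $e_1=p_1$, $e_2=p_2$. It suffices to fill the six slots with $e_3$ and $e_4$, and we may suppose that $e_3$ occurs at least three times. Let $A_t=A(e_1,e_2+te_3)$. Displaying three such slots,

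$$A_t(e_2,e_2,e_2,\dots)=-t^3A_t(e_3,e_3,e_3,\dots).$$

The left side has degree at most 2 in $t$, so both sides vanish. ∎

**1.2 Proposition.** *Let $C$ be Lorentz invariant and local of order 4, with $\mathcal WC=0$. Then $C_3(f\eta,f'\eta,h)=0$ whenever $\Box f=\Box f'=0$ near $\operatorname{supp}h$ and the linearized scalar curvature of $h$ vanishes.*

**Proof.** At timelike momentum $C_2$ is a rotation invariant form on spatial tensors, so it has one coefficient for spin 2 and one for spin 0. It is therefore the second variation of $\int(c_1\mathrm{Weyl}^2+c_2R^2)\sqrt{-g}$. By Lemma 1.1, $C_3$ is the third variation of this functional.

The first term is quadratic in $h$ around any conformally flat metric. Each contribution of the second term contains the linearized scalar curvature of one of the three arguments, evaluated on $\operatorname{supp}h$. ∎

## 2. Scaling limits and conformal symmetry

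We consider a Wightman theory [21] of Hermitian Bose fields on $\mathbb R^4$, with vacuum $\Omega$ and Hamiltonian $H$, obeying polynomial energy bounds. Uniqueness of the vacuum is never used. Let $\mathcal P(O)$ be the polynomial algebra of a region $O$. Let $\mathsf K(O)$ be the closure of $\{C\Omega: C=C^*\in\mathcal P(O)\}$, and $\mathsf K(O)'$ its symplectic complement.

One of the fields is a symmetric conserved tensor $T$ with zero vacuum expectation, whose local charges generate the Poincaré transformations. Its trace is $\Theta$. The *rescaled theory* has stress tensor $T_\lambda(x)=\lambda^4T(\lambda x)$ and Hamiltonian $H_\lambda=\lambda H$.

We use coordinates $x=(u,v,y)$, $y\in\mathbb R^2$, and momenta $(E,m,k)$, with

$$x^2=2uv-|y|^2,\qquad p\cdot x=Eu+mv-k\cdot y,\qquad s=p^2=2mE-|k|^2 .$$

The same letters denote the corresponding operators. The null plane $\{u=0\}$ is called $N$. The symbol $|f|$ denotes a suitable Schwartz norm.

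A *time-ordered product* is a symmetric, Poincaré covariant, tempered operator valued distribution $\mathcal T(h,h')$ with zero vacuum expectation, defined together with its adjoint on the Wightman domain, such that:

- it equals $T(h)T(h')$ up to a scalar if $\operatorname{supp}h$ does not meet the past of $\operatorname{supp}h'$;
- it commutes weakly with fields spacelike to both supports;
- $\mathcal T(\mathcal L_\zeta\eta,h)=2i\,T(\mathcal L_\zeta h)$.

The last condition is the Ward identity of general covariance. Its constant depends on conventions and plays no role.

**2.1 Assumption: Canonical Scaling.** *There are a time-ordered product, an integer $n_0$ and a Schwartz norm such that, for all $\lambda>0$,*

$$\|T_\lambda(h)(1+H_\lambda)^{-n_0}\|\le|h|,\qquad \|\mathcal T_\lambda(h,h')\Omega\|+\|\mathcal T_\lambda(h,h')^*\Omega\|\le|h||h'|,$$

*where $\mathcal T_\lambda(x,x')=\lambda^8\mathcal T(\lambda x,\lambda x')$.*

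For $0\le\gamma\in C_c^\infty(\mathbb R^2)$, let $W_\gamma$ be the set of points with $u>0$ whose past meets $N$ only in $\{v<\gamma(y)\}$. Thus $W_0$ is the wedge $\{u>0>v\}$.

By the Bisognano–Wichmann theorem [1], $\mathsf K(W_0)'=\mathsf K(W_0')$ and the modular group of this subspace consists of the boosts. These map $W_\gamma$ to $W_{\lambda\gamma}$, so $\mathsf K(W_\gamma)'\subset\mathsf K(W_0')$ is a half-sided modular inclusion of standard subspaces. Wiesbrock's theorem ([22], and [13, Theorem 3.21] for standard subspaces) associates with it a self-adjoint operator $G_\gamma\ge0$ such that

$$\mathsf K(W_\gamma)'=e^{iG_\gamma}\mathsf K(W_0').\tag{2.1}$$

**2.2 Assumption: Modular Domination.** *Let $\Psi=\Theta(f)\Omega$, where $f$ is a Schwartz function and $m$ stays in a compact subset of $(0,\infty)$ on $\operatorname{supp}\hat f$. Then $\langle\Psi,T_{vv}(\cdot)\Psi\rangle$ is integrable on $N$, with integral $\langle\Psi,m\Psi\rangle$, and*

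$$\|G_\gamma^{1/2}\Psi\|^2\le\mathcal E_\gamma(\Psi):=\int_N\gamma(y)\langle\Psi,T_{vv}\Psi\rangle\,dv\,d^2y .$$

Equality here is the formula for null-cut modular Hamiltonians of [6, 10]; see [16] for the free field.

Let $D_0$ be the fundamental solution of $\Box$ supported in the past cone, and put $D_\varepsilon=e^{\varepsilon x^0}D_0$.

**2.3 Assumption: Bounded Potential.** *For all $\lambda>0$ and $0<\varepsilon<1$,*

$$\|\Theta_\lambda(D_\varepsilon*f)(1+H_\lambda)^{-n_0}\|\le|f| .$$

This is an infrared condition: a massless test field with source $\Theta$ exists to first order. It does not ask this field to be local.

A *scaling limit* (cf. [3]) is the theory reconstructed from the limit of the Wightman functions of fields $Z_{\phi,n}\phi(\lambda_nx)$, where $\lambda_n\to0$ or $\lambda_n\to\infty$. We take $Z_{T,n}=\lambda_n^4$. The other constants are chosen so that each field obeys an energy bound relative to $H_{\lambda_n}$, uniformly in $n$. Every such sequence has a convergent subsequence. The energy bounds, including those in 2.1 and 2.3, pass to the limit.

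We call a theory *conformal* if the following three properties hold.

(i) There is a scalar Wightman field $L$, local and relatively local to all fields, with $\Theta=\Box L$. Hence the improved tensor [4]
$$T'_{\mu\nu}=T_{\mu\nu}+\tfrac13(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)L$$
is conserved and traceless.

(ii) The local charges of the currents $T'_{\mu\nu}\zeta^\nu$, with $\zeta$ a conformal Killing field, define derivations $\delta_\zeta$ of the algebra of the fields and $L$. They represent the conformal Lie algebra, and $\langle\Omega,\delta_\zeta(B)\Omega\rangle=0$ for all $B$.

(iii) $T'$ has dimension 4 under the dilations in this representation. In particular its Wightman functions are exactly homogeneous.

Assumptions 2.1–2.3 are in force from now on.

**2.4 Theorem.** *Every ultraviolet and every infrared scaling limit is conformal.*

**2.5 Corollary.** *Suppose that, for one $\lambda_0\ne1$, the Wightman functions are invariant under $\phi(x)\to Z_\phi\phi(\lambda_0x)$, with $Z_T=\lambda_0^4$. Then the theory is conformal.*

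**Proof.** The theory is its own scaling limit along $\lambda_0^n$. ∎

In section 3 we construct a positive measure $\mu$ on $\mathbb R^2\setminus\{0\}$. We also define a function $\mathfrak a(\ell)$, which is the on-shell $\Theta\Theta T$ vertex cut off at distance $\sqrt\ell$.

**2.6 Theorem.** *The number $\Delta\mathfrak a=\int|r|^2d\mu(r)$ is finite, and it is strictly positive unless the theory itself is conformal. If $\Theta_\lambda(f)\Omega\to0$ for all $f$, both as $\lambda\to0$ and as $\lambda\to\infty$, then $\mathfrak a$ has limits at both ends and*

$$\mathfrak a(0)-\mathfrak a(\infty)=\Delta\mathfrak a .$$

## 3. The transverse spread of the null energy

Unless we say otherwise, the constants in this section are the same for all rescaled theories.

The two-point function of $T$ has a spin 2 part and a spin 0 part. Each is a polynomial of degree four in $p$ times a measure $m^{-1}dm\,d^2k\,d\rho(s)$. Assumption 2.1 excludes contributions of mass zero and gives

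$$\rho([0,S])\le CS .\tag{3.1}$$

From now on $\rho$ refers to spin 0. We identify the closure of the vectors $\Theta(f)\Omega$ with $L^2(m^{-1}dm\,d^2k)\otimes L^2(\rho)$, so that $\Theta(f)\Omega=s\hat f$, where $\hat f(p)=\int f(x)e^{ipx}dx$.

Causal factorization defines the time-ordered functions $\tau_2,\tau_3$ of $T$ off the total diagonal [9]. There $\tau=(-2i\tau_2,\tau_3)$ satisfies $\mathcal W\tau=0$.

**3.1 Lemma.** *The pair $\tau$ has a Poincaré invariant extension whose rescalings have the form $\tau_\lambda=\tau'_\lambda+C_\lambda$. Here the $\tau'_\lambda$ are invariant and bounded in $\mathcal S'$, and the $C_\lambda$ are invariant and local of orders at most 4. The part of $C_\lambda$ of order 4 is annihilated by $\mathcal W$.*

**Proof.** Extend the functions of each rescaled theory by subtracting from the test function its Taylor polynomial of degree 4 at the diagonal, multiplied by a fixed cutoff. By 2.1 the resulting dyadic sums converge uniformly in $\lambda$.

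The failure of Lorentz invariance is a bounded cocycle with values in the finite dimensional space of local forms of order at most 4. By Whitehead's lemma it is removed by a bounded correction. This gives $\tau'_\lambda$. Take $\tau=\tau'_1$ and $C_\lambda=\tau_\lambda-\tau'_\lambda$.

The form $\mathcal W\tau_\lambda$ is local, and its part of order 5 is independent of $\lambda$. The form $\mathcal W\tau'_\lambda$ is local and bounded. Hence $\mathcal W$ is bounded on the parts of order 4 of the $C_\lambda$. In finite dimensions this means that these parts lie at bounded distance from $\ker\mathcal W$. We move the bounded difference into $\tau'_\lambda$. ∎

For $F\in\mathcal S(\mathbb R^8)$, let $\tau_F(z)$ be the component $\Theta(x_1)\Theta(x_2)T_{vv}(z)$ of $\tau_3$, smeared with $F(x_1,x_2)$. By translation invariance it is a smooth function of $z$.

Let $M_1,M_2$ generate the null rotations $k\to k+\beta E$. For smooth vectors $\Psi$ orthogonal to the translation invariant ones,

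$$\|(E/|k|)^{1/2}\Psi\|\le C\sum_{|j|\le2}\|M^j\Psi\| .\tag{3.2}$$

This follows from Sobolev's inequality in $\beta$, because $\int_{|\beta|<1}|k/E+\beta|^{-1}d^2\beta\le2\pi$. The same holds with $m$ in place of $E$ and the null rotations $k\to k+\beta m$. We set $\|\Psi\|_*=\sum_{|j|\le2}\|M^j(1+E)\Psi\|$.

A family of functions $h_R$ on $N$, $R\ge1$, has *size $R$* if it is supported in $|v|+|y|^2\le CR^2$, each derivative is bounded uniformly in $R$, and $|\partial_v^jh_R|\le CR^{-2j}$ for $j\le3$. It is *annular* if it also vanishes for $|v|+|y|^2\le cR^2$.

**3.2 Lemma.** *If $h_R$ has size $R$, then*

$$\Big|\int_Nh_R\,\langle\Psi,T_{vv}\Omega\rangle\Big|\le CR^{-5/2}\|\Psi\|_* .\tag{3.3}$$

*If $h_R$ is also annular, then $|\int_Nh_R\tau_F|\le R^{-5/2}|F|$, and the same bound holds uniformly for the $\tau'_\lambda$.*

**Proof.** The spectral measure of $T_{vv}$ is $m^4$ times an invariant measure obeying (3.1). By Schwarz's inequality and (3.2), it suffices to integrate $|\hat h_R|^2|k|E^{-1}(1+E)^{-2}$ against it. Since $|k|\le\sqrt{2mE}$, the result is at most

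$$C\int m^{9/2}|\hat h_R|^2\,dm\,d^2k\le CR^{-5}.$$

For the second statement, decompose $F$ dyadically into pieces supported in $|x_i|\le d$, $d\ge1$. Powers of $d$ are absorbed in the Schwartz norm, so temperedness settles the case $R\le Cd$.

For $R>Cd$, write $h_R=h^++h^-$, with $h^+$ supported in $v>-2c'R^2/d$ and $h^-$ in $v<-c'R^2/d$. If $c'$ is small and $C$ large, $\operatorname{supp}h^+$ misses the past of the $x_i$ and $\operatorname{supp}h^-$ misses their future. In both terms $T_{vv}$ then acts on the vacuum. We apply (3.3) with $\Psi=\mathcal T(F)\Omega$ or $\mathcal T(F)^*\Omega$. ∎

Consequently $\int_N\gamma(y)\tau_F$ is defined, as a limit over cutoffs $\chi(v/R^2,y/R)$, whenever $\gamma$ and its derivatives grow at most quadratically. It does not depend on $\chi$, and it is covariant under the Poincaré transformations preserving $N$.

We now separate the centre of mass. For $\xi\in C_c^\infty(0,\infty)\otimes\mathcal S(\mathbb R^2)$ and $\alpha\in\mathcal S(\mathbb R)$, define $f[\xi,\alpha]$ by

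$$\hat f(p)=\xi(m,k)\hat\alpha(s).$$

For each $m$ this is a solution of the wave equation multiplied by $\alpha(u/2m)$. Let $\check\xi(m,y)$ be the unitary Fourier transform of $\xi$ in $k$.

Take $F=\overline{f[\xi,\alpha]}\otimes f[\xi',\alpha']$ and $\Phi(a,b)=\overline{\alpha(a)}\,\alpha'(-b)$. Then

$$\int_N\gamma\,\tau_F=\int dm\,d^2y\ \overline{\check\xi}\,\check\xi'(m,y)\ \nu_\Phi\big(\gamma(y+\cdot)\big)\tag{3.4}$$

for a distribution $\nu_\Phi$ on $\mathbb R^2$ that depends continuously on $\Phi\in\mathcal S(\mathbb R^2)$. Indeed, $v$-translations make the kernel diagonal in $m$. The null rotations $\check\xi\to e^{im\beta\cdot y}\check\xi$ make it diagonal in $y$. Transverse translations and boosts fix the rest.

Lemma 3.2 gives, for $\gamma\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and $R\ge1$,

$$|\nu_\Phi(\gamma(\cdot/R))|\le R^{-5/2}|\Phi| .\tag{3.5}$$

To remove the smearing in $y$ here, write $\delta$ as a finite sum of derivatives of compactly supported functions of class $C^n$, with $n$ large. Thus

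$$A(\Phi):=\nu_\Phi(|r|^2)$$

is a tempered distribution in $(a,b)$.

The same covariance argument applies to $\mathcal E_\gamma$, which is continuous by the Banach–Steinhaus theorem. It gives

$$\mathcal E_\gamma(\xi\otimes\varphi)=\int dm\,d^2y\,|\check\xi|^2\,\mu_\varphi\big(\gamma(y+\cdot)\big).\tag{3.6}$$

By 2.2, $\mu_\varphi$ is a positive measure of mass $\|\varphi\|^2$. So it extends to all $\varphi\in L^2(\rho)$, with polarization $\mu_{\varphi,\varphi'}$. Since $G_\gamma^{1/2}$ is closed, the inequality in 2.2 extends to all $\xi\otimes\varphi$ in the domain of $m^{1/2}$. In the rescaled theory,

$$\mu^\lambda_\varphi(\gamma)=\lambda^2\mu_{\varphi(\lambda^2\cdot)}(\gamma(\cdot/\lambda)),\qquad A^\lambda(\Phi)=A(\Phi(\cdot/\lambda^2)).\tag{3.7}$$

**3.3 Lemma.** *The distribution $\Phi\mapsto\nu_\Phi$ is supported in $\{a,b\ge0\}$. If $\operatorname{supp}\alpha\subset(0,\infty)$ and $\operatorname{supp}\alpha'\subset(-\infty,0)$, then $\nu_\Phi=\mu_{s\hat\alpha,\,s\hat\alpha'}$.*

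**Proof.** Take $m$ in a small interval, so that $u_1,u_2,0$ are ordered like $a,-b,0$. The second statement is then causal factorization.

Outside the quadrant there are three cases. If $x_2$ is the latest point, or $x_1$ the earliest, a field with $m<0$ acts on the vacuum and gives zero. If both points lie on the same side of $N$, then $T_{vv}$ acts on the vacuum, and (3.3) gives zero as the cutoff is removed. ∎

Put $e_b(s)=se^{-bs}$ for $b>0$.

**3.4 Lemma.** $\ \mu_{e_b}(|r|>R)\le Cb^{-3}\min\{1,(b/R^2)^{9/8}\}$.

**Proof.** By (3.7) we may take $b=1$, and by (3.1) we may take $R\ge1$. Fix $0\le\gamma\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and $\alpha\in C_c^\infty(\frac12,2)$. For $\operatorname{Im}\omega\ge0$ let $\varphi_\omega(s)=s\hat\alpha(\omega s)$, and set

$$J(\omega)=\mu_{\varphi_{-\bar\omega},\varphi_\omega}(\gamma(\cdot/R)).$$

This function is holomorphic in the upper half-plane and is $O(|\omega|^{-3})$. On the real axis, Lemma 3.3 and (3.5) bound it by $R^{-5/2}|\alpha|^2(|\omega|+|\omega|^{-1})^n$ for some $n\ge3$. The maximum principle for $\omega^n(\omega+i)^{-2n}J(\omega)$ gives

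$$\mu_{\varphi_i}(\gamma(\cdot/R))\le CR^{-5/2}|\alpha|^2,\qquad \varphi_i=\int\alpha(b)e_b\,db .$$

Choose for $\alpha$ an approximation of $\delta_1$ of width $R^{-\epsilon}$, with $\epsilon$ so small that $|\alpha|^2=O(R^{1/4})$. If enough of its moments vanish, $\|\varphi_i-e_1\|=O(R^{-2})$. Hence $\mu_{e_1}(\gamma(\cdot/R))=O(R^{-9/4})$, and we sum over dyadic annuli. ∎

Two consequences follow. First, by Schwarz's inequality on dyadic annuli, $g(a,b):=\int|r|^2d\mu_{e_a,e_b}$ satisfies

$$|g(a,b)|\le\frac C{ab}\min\Big(\frac ab,\frac ba\Big)^{1/16}.\tag{3.8}$$

Second, $1=\int_0^\infty e_b\,db$ converges absolutely in each seminorm $\varphi\mapsto\mu_\varphi(|r|>R)^{1/2}$. So we may define, on $\mathbb R^2\setminus\{0\}$,

$$\mu=\lim_{\ell_1\to0,\ \ell_2\to\infty}\mu_{\varphi_{\ell_1\ell_2}},\qquad\varphi_{\ell_1\ell_2}=e^{-\ell_1s}-e^{-\ell_2s}.$$

Next we define $\mathfrak a$. Fix $0\le q\in C_c^\infty(0,\infty)$ and an integer $n$, large compared with the orders of the distributions involved. Set

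$$\Gamma_1(t)=(it)^{-n}\int q(w)e^{iw/t}\,dw,\qquad\Gamma(t)=\int_t^\infty\Gamma_1(t')\frac{dt'}{t'} .$$

In the sector $-\pi/2\le\arg t\le0$, the function $\Gamma_1$ is holomorphic, flat at 0 and $O(|t|^{-n})$ at infinity. It is positive on the negative imaginary axis, so we can normalize $q$ to get $\Gamma(0)=1$. For $t<0$ put $\Gamma_1=0$ and $\Gamma=1$. By Lemma 3.3 we may define

$$\mathfrak a(\ell)=A\big(\Gamma((a+b)/\ell)\big).$$

**3.5 Lemma.** *The function $\mathfrak a$ is bounded on $(0,\infty)$.*

**Proof.** By (3.7), $\mathfrak a(\lambda^2)=A^\lambda(\Gamma(a+b))$. The contribution of $\tau'_\lambda$ is bounded, by Lemma 3.2.

The contribution of $C_\lambda$ depends only on the jet of $\Gamma$ at 0. We may therefore compute it with $\alpha=\alpha'=1$ near 0. The functions $f[\xi,\alpha]$ then solve the wave equation near $N$, and $h=\delta(u)\gamma(y)\,du^2$ has zero linearized scalar curvature. So the part of order 4 contributes nothing, by Proposition 1.2.

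Invariant forms have even order, and they need two derivatives $\partial_v$ to contract the indices of $h$. The parts of lower order therefore contribute a multiple of $\delta(r)$ to $\nu$, and this has no second moment. ∎

The next lemma says that no contact terms are hidden on the boundary of the quadrant. Its proof explains the choice of $\Gamma_1$.

**3.6 Lemma.** $\displaystyle\ \ell\,\mathfrak a'(\ell)=-\iint_{a,b>0}\Gamma_1\big(-i(a+b)/\ell\big)\,g(a,b)\,da\,db$.

**Proof.** Here $\ell$ is fixed. Put $t=a+b$ and $\vartheta=a/t$. The left side is $A(\Gamma_1(t/\ell))$.

Insert a factor $\chi(\vartheta)$ with $\chi\in C_c^\infty(0,1)$. By Lemma 3.3, $\nu$ is then obtained by evaluating $\mu_{\cdot,\cdot}$ on the trace class kernel

$$ss'\iint\chi(\vartheta)\Gamma_1(t/\ell)\,e^{-i(as+bs')}\,da\,db .$$

Rotating $t$ to the negative imaginary axis gives the stated formula with the factor $\chi$. By (3.8), it remains to show that

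$$A\big(\beta(\vartheta/\varepsilon)\Gamma_1(t/\ell)\big)\to0\qquad(\varepsilon\to0)\tag{3.9}$$

for $\beta\in C_c^\infty(\mathbb R)$, and likewise at $\vartheta=1$. The second case is treated like the first, with the direction of time reversed.

*Reduction to spacelike points.* For $u_1>u_2$ put $\vartheta=u_1/(u_1-u_2)$ and $\sigma=(x_1-x_2)^2$. The line through $x_1,x_2$ crosses $N$ at $y_*=(1-\vartheta)y_1+\vartheta y_2$. For $j=0,2$ let $\Pi_j(x_1,x_2)$ be the integral of the three-point function over $N$ with weight $|y-y_*|^j$.

These distributions are invariant under the translations and null rotations preserving $N$. They therefore depend only on $u_1,u_2,\sigma$. The same holds for the weight $y-y_*$, which then gives zero by rotation invariance. Boost covariance yields

$$\Pi_j=(u_1-u_2)\int P_j(\vartheta,\kappa)\,e^{-i\kappa\sigma}d\kappa .$$

Either $x_1$ is the latest point or $x_2$ is the earliest. So $P_j$ is supported in $\kappa\ge0$, by the spectrum condition.

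Insert this in (3.4). The integration over $v_1-v_2$ sets $\kappa=m/2(u_1-u_2)=1/4t$. The factor $e^{i\kappa|y_1-y_2|^2}$ is then a constant multiple of $t$ times the free Schrödinger propagator of mass $m$. Inserting $|y_*|^2$ in this propagator gives the operator $|y|^2$ at $u=0$, plus a constant multiple of $\vartheta(1-\vartheta)t$. Hence, for $t>0$,

$$A=c_1t\,P_2(\vartheta,1/4t)+c_2\,\vartheta(1-\vartheta)t^2P_0(\vartheta,1/4t).$$

Thus (3.9) pairs $P_2$ and $P_0$ with $\kappa^{n-4}$ and $\kappa^{n-5}$, respectively, times $\int q(w)e^{4i\ell\kappa w}dw$. These are Fourier transforms of test functions supported in $\sigma<0$. So it suffices to prove

$$\Pi_2\big(\beta(\vartheta/\varepsilon)F\big)\to0,\qquad\Pi_0\big(\vartheta\,\beta(\vartheta/\varepsilon)F\big)\to0$$

for $F\in C_c^\infty$ supported in spacelike pairs with $u_1>u_2$.

*The estimate.* By transverse translation invariance, we may replace the smearing in $y_1$ by an approximate $\delta$-function of width $\sqrt\varepsilon$. Rescale $x_1$ and $z$ by

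$$S_\varepsilon(u,v,y)=(\varepsilon u,v,\sqrt\varepsilon\,y),$$

which is the dilation by $\sqrt\varepsilon$ composed with a boost. Both weights become $\varepsilon$ times a polynomial in $y$ of degree at most 2 with bounded smooth coefficients. All powers of $\varepsilon$ then cancel.

By the kernel and Banach–Steinhaus theorems, it is enough to show that

$$\int_N\gamma\,(\tau_{\sqrt\varepsilon})_{f\otimes f'_\varepsilon}\to0,\qquad f'_\varepsilon=f'\circ S_\varepsilon .\tag{3.10}$$

Here $\gamma$ is a polynomial of degree at most 2, $f,f'\in C_c^\infty$, $\operatorname{supp}f'\subset\{u<0\}$, and the supports of $f$ and $f'_\varepsilon$ are spacelike for small $\varepsilon$. Let $X$ and $Y$ be the rescaled trace smeared with $f$ and $f'_\varepsilon$. The vacuum moments of $X$ are bounded, and those of $Y$ do not depend on $\varepsilon$.

Split $\gamma$ into a compactly supported piece and dyadic pieces $R^2h_R$, with $h_R$ annular. On $\operatorname{supp}f'_\varepsilon$ we have $u<0$ and $v$ bounded. So the splitting $h^\pm$ in the proof of Lemma 3.2 works for large $R$, uniformly in $\varepsilon$. It bounds each piece by

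$$CR^{-1/2}\big(\|XY\Omega\|_*+\|X^*Y^*\Omega\|_*\big).$$

By locality, $\|XY\Omega\|^2\le\|X^*X\Omega\|\,\|Y^*Y\Omega\|$. The generators $E$ and $M_i$ act on $f'_\varepsilon$ as they do on $f'$, with factors $\varepsilon$ and $\sqrt\varepsilon$. Hence the starred norms are bounded, and the sum over $R$ converges uniformly in $\varepsilon$.

In a single piece, $x_2$ is the earliest point. Averaging over $u$-translations with the kernel of $(1+E^2)^{-n}$, we write the piece as $\langle\Xi_\varepsilon,(1+E^2)^nY\Omega\rangle$. By 2.1, the vector $\Xi_\varepsilon$ and its first two derivatives under null rotations are bounded. On the other hand,

$$\|(|k|/m)^{1/2}(1+E^2)^nY\Omega\|=O(\varepsilon^{1/4}).$$

The second form of (3.2) shows that the piece tends to zero. This proves (3.10). ∎

**3.7 Proposition.** *The second moment $\Delta\mathfrak a$ of $\mu$ is finite. If $\Theta_\lambda(f)\Omega\to0$ at both ends, then $\mathfrak a$ has limits at both ends and $\mathfrak a(0)-\mathfrak a(\infty)=\Delta\mathfrak a$.*

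**Proof.** Integrating Lemma 3.6 gives

$$\mathfrak a(\ell_1)-\mathfrak a(\ell_2)=\iint\big[\Gamma(-it/\ell_2)-\Gamma(-it/\ell_1)\big]\,g(a,b)\,da\,db .$$

The bracket differs from the indicator function of $[\ell_1,\ell_2]^2$ by at most $\sum_iw(a/\ell_i,b/\ell_i)$, where

$$w(a,b)=\big|\Gamma(-it)-1_{\max(a,b)<1}\big|+2\cdot1_{\min(a,b)\le1\le\max(a,b)} .$$

This function is integrable against the right side of (3.8). Hence, with $\varphi=\varphi_{\ell_1\ell_2}$,

$$\mathfrak a(\ell_1)-\mathfrak a(\ell_2)=\int|r|^2d\mu_\varphi+O(1).\tag{3.11}$$

Let $I=\{\ell_1<|r|^2<\ell_2\}$. Write $\varphi$ and $1-\varphi$ as integrals of $e_b$. The triangle inequality and Lemma 3.4 give

$$\Big(\int_{I^c}|r|^2d\mu_\varphi\Big)^{1/2}+\Big(\int_I|r|^2d\mu_{1-\varphi}\Big)^{1/2}\le C\sum_i\int\min\Big(\frac b{\ell_i},\frac{\ell_i}b\Big)^{1/16}\frac{db}b=O(1).\tag{3.12}$$

Together with Lemma 3.5, these estimates bound $\int_I|r|^2d\mu$ independently of $I$.

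Under the additional hypothesis, $b^3\|e_b\|^2\to0$ as $b\to0$ and as $b\to\infty$. By dominated convergence, the errors in (3.11) and (3.12) then tend to zero as $\ell_1\to0$ and $\ell_2\to\infty$ independently. ∎

## 4. Modular localization and the reconstruction of the symmetry

By (3.1), the vector $\psi(f)=-s^{-1}\Theta(f)\Omega$ exists, and $\psi(\Box f)=\Theta(f)\Omega$. For a Hermitian local polynomial $C$ put

$$I_C(x)=\operatorname{Im}\langle C\Omega,\psi(x)\rangle .$$

This function is smooth. If $C\in\mathcal P(O)$, it solves the wave equation in $O'$.

In the statements of this section the theory is either a scaling limit, or the original theory in the case $\mu=0$.

**4.1 Proposition.** *Let $C\in\mathcal P(O)$ with $O$ bounded. Suppose that $\overline O$ is spacelike to $x$ and lies strictly on one side of a null plane through $x$. Then $I_C(x)=0$.*

**Proof.** By Poincaré and PCT covariance, we may assume that the plane is $N$ and that $\overline O\subset\{u>0\}$. After a translation, $x=(0,v_0,0)$ with $v_0>0$, and $O\subset W_\gamma$ for some $\gamma\ge0$ that vanishes for $|y|\le2\delta$. Let $f_0$ be a real test function on $N$ supported in $\{v>0,\ |y|<\delta\}$, and let $\xi$ be the Fourier transform of $\partial_vf_0$.

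We first work in the original theory. The boosts act on our wave functions by rescaling $m$. The modular conjugation of $\mathsf K(W_0')$ acts by complex conjugation and $k\to-k$. The function $\xi$ is holomorphic and decreasing for $\operatorname{Im}m>0$, vanishes at $m=0$, and satisfies $\xi(-m,k)=\overline{\xi(m,-k)}$. Therefore $\Psi=\xi\otimes\varphi$ belongs to $\mathsf K(W_0')$ for every real $\varphi\in L^2(\rho)$.

By (2.1), $\operatorname{Im}\langle C\Omega,e^{iG_\gamma}\Psi\rangle=0$. Since $|e^{it}-1|^2\le2t$ for $t\ge0$, Assumption 2.2 and (3.6) give

$$|\operatorname{Im}\langle C\Omega,\Psi\rangle|^2\le2\|C\Omega\|^2\,\mathcal E_\gamma(\Psi)\le c\,\|C\Omega\|^2\,\mu_\varphi(|r|>\delta),$$

where $c$ depends only on $f_0$ and $\gamma$. Taking $\varphi=\varphi_{\ell_1\ell_2}\to1$, we obtain

$$\Big|\int_N\partial_vf_0\,I_C\Big|^2\le c\,\|C\Omega\|^2\,\mu(|r|>\delta).\tag{4.1}$$

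In the rescaled theory the last factor is $\lambda^2\mu(|r|>\lambda\delta)$. By Proposition 3.7 and dominated convergence, it tends to zero both as $\lambda\to0$ and as $\lambda\to\infty$.

Along a scaling sequence, the functions $I_C$ are bounded with all their derivatives. They converge to the corresponding function of the limit theory, because by (3.1) the vector $\psi(f)$ is approximated by vectors $\Theta(f')\Omega$ uniformly in $\lambda$. So the left side of (4.1) vanishes in the limit. It also vanishes if $\mu=0$.

Thus $I_C(0,v,0)$ is constant for $v>0$. It tends to zero as $v\to\infty$, by the Riemann–Lebesgue lemma. ∎

Let $O_\delta=\{|x^0|+|\mathbf x|<\delta\}$.

**4.2 Lemma.** *If $C\in\mathcal P(O_\delta\cup(\mathbf a+O_\delta))$ with $\mathbf a\in\mathbb R^3$, then $I_C(x)=0$ whenever $|x^0|\le\delta$ and $|\mathbf x|,|\mathbf x-\mathbf a|\ge12\delta$.*

**Proof.** Let $\mathbf x'$ lie outside the closed convex hull of the two base balls, and let $d$ be its distance from their union. A plane separates $\mathbf x'$ from both balls. For $|t|<d$, one of the two null planes through $(t,\mathbf x')$ with the same spatial normal has both double cones strictly on one side. By Proposition 4.1, $I_C$ vanishes near the segment $\{(t,\mathbf x'):|t|<d\}$.

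A solution of the wave equation in a double cone that vanishes near the axis is zero, by Holmgren's theorem. So $I_C=0$ on $\mathbf x'+O_d$. For $x$ as in the statement, we can choose $|\mathbf x'-\mathbf x|\le2\delta$, and then $d\ge9\delta$. ∎

Assumption 2.3 is used for the first time in the next proof.

**4.3 Proposition.** *There is a scalar Wightman field $L$, local and relatively local to all fields, such that $\Box L=\Theta$. The fields $\lambda^2L(\lambda x)$ obey an energy bound relative to $H_\lambda$, uniformly in $\lambda$.*

**Proof.** Let $L(f)$ be a weak limit of $\Theta(D_\varepsilon*f)$ along a sequence $\varepsilon\to0$. It is Hermitian and translation covariant, and it obeys the stated bound. Hence it preserves $C^\infty(H)$, as do the other fields. Moreover $\Box L=\Theta$ and $L(f)\Omega=\psi(f)$, so

$$\langle\Omega,[L(x),C]\Omega\rangle=-2i\,I_C(x).$$

Fix $\delta>0$ and a smooth function $\chi(x^0)$ equal to 1 for $x^0\le-\delta$ and to 0 for $x^0\ge\delta$. For a solution $\Lambda$ of the wave equation with Schwartz Cauchy data, put $f_\Lambda=\Box(\chi\Lambda)$. Since $D_\varepsilon*(e^{\varepsilon x^0}f_\Lambda)=e^{\varepsilon x^0}\chi\Lambda$, the operator $L(f_\Lambda)$ is a limit of the operators $\Theta(e^{\varepsilon x^0}\chi\Lambda)$. Locality of $\Theta$ then gives:

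(a) If $\Lambda$ vanishes in the past of $\mathbf a+O_{20\delta}$, then $L(f_\Lambda)$ commutes with $\mathcal P(\mathbf a+O_\delta)$.

Consider superpositions of plane waves

$$\Lambda(x)=\int_{S^2}F(x^0-\theta\cdot\mathbf x)\,Y(\theta)\,d\theta,\tag{4.2}$$

with $Y$ smooth. Call $F\in\mathcal S(\mathbb R)$ *admissible* if its support is bounded below and all its moments vanish. In that case $\Lambda$ has Schwartz Cauchy data.

(b) If $F$ is admissible, $Y$ is supported in a small cap, and $\Lambda=0$ on $O_{20\delta}$, then $L(f_\Lambda)$ commutes with $\mathcal P(O_\delta)$.

To see this, take $\mathbf a$ far out along the axis of the cap, so that (a) applies. Let $B\in\mathcal P(O_\delta)$ and $B'\in\mathcal P(\mathbf a+O_\delta)$. Lemma 4.2 gives

$$0=\langle\Omega,[L(f_\Lambda),B'B]\Omega\rangle=\langle\Omega,B'[L(f_\Lambda),B]\Omega\rangle .$$

By the Reeh–Schlieder theorem, $[L(f_\Lambda),B]\Omega=0$ for all such $B$. Applying this to products, and using that theorem again, proves (b).

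Now let $f=f_0(x^0,|\mathbf x|)Y_l(\mathbf x/|\mathbf x|)$ be a test function supported in $\{|x^0|<\delta,\ |\mathbf x|>22\delta\}$, where $Y_l$ is a spherical harmonic of degree $l$. Let $\Lambda$ be the solution that equals $D_0*f$ for $x^0\le-\delta$. By Radon's inversion formula it has the form (4.2), with $Y=Y_l$ and

$$F(w)=c\,\partial_w\int dt\int_{r>|t-w|}f_0(t,r)\,P_l\Big(\frac{t-w}r\Big)\,r\,dr,$$

where $P_l$ is the Legendre polynomial. So $F\in C_c^\infty$, and on $J=[-20\delta,20\delta]$ it is a polynomial $\sum_{j<l}c_jw^j$.

Every sequence is the moment sequence of a Schwartz function supported in a given half-line [7]. We can therefore write

$$F=F_\infty+F_*+\sum_{j<l}F_j .$$

Here $F_\infty$ is supported in $[20\delta,\infty)$, the function $F_*$ is admissible and zero on $J$, and $F_j$ is admissible and equal to $c_jw^j$ on $J$. All the corresponding waves have Schwartz data, the first one by subtraction.

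The term $F_\infty$ is covered by (a) with $\mathbf a=0$. The term $F_*$ is covered by (b), after inserting a partition of unity $(\chi_i)$ on the sphere. For $F_j$, let

$$Q_j=\prod_{l'\le j}\big(\Delta_{S^2}+l'(l'+1)\big).$$

Since $j<l$, $Y_l$ is a multiple of $\sum_iQ_j(\chi_iY_l)$. Each summand is supported in a small cap and is orthogonal to the polynomials in $\theta$ of degree at most $j$. Its wave therefore vanishes on $O_{20\delta}$, and (b) applies.

Thus $L(f_\Lambda)$ commutes with $\mathcal P(O_\delta)$. So does $L(f)$, because $f-f_\Lambda=\Box(D_0*f-\chi\Lambda)$ and the function in parentheses has compact support spacelike to $O_\delta$.

Summing over spherical harmonics and using the wave equation, we find that $L(x)$ commutes with $\mathcal P(O_\delta)$ for $x\in O_{22\delta}'$. Since $\delta$ is arbitrary, translation covariance shows that $L$ is relatively local to every field.

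The difference between $L$ and a Lorentz transform of it is relatively local and annihilates $\Omega$, so it vanishes. Finally, $L$ is local by Borchers' transitivity theorem [21, §4-6]. ∎

**Proof of Theorems 2.4 and 2.6.** In view of Propositions 3.7 and 4.3, only properties (ii) and (iii) remain.

We use the algebra of products of the fields and $L$, smeared with test functions in $C_c^\infty(\mathbb R^{4n})$. As usual, $\delta_\zeta B=i[Q_\zeta,B]$, where $Q_\zeta=T'(h)$ is a local charge for a region containing the support of $B$. Conservation and locality make $\delta_\zeta$ independent of the choice of $h$. It is a $*$-derivation, and it preserves localization in double cones up to an arbitrarily small enlargement. The improvement does not change the Poincaré derivations.

*Invariance of the vacuum.* The special conformal field

$$K=2u^2\partial_u+2u\,y\cdot\partial_y+|y|^2\partial_v$$

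is invariant under $(u,v,y)\to(u,R^2v,Ry)$. Let $T'(h)$ implement $\delta_K$ in a box around the origin. For $R\ge1$ its transform $Q_R$, which is a boost of $T'_R(h)$, does so too. By (3.1),

$$\|(|k|/E)^{1/2}Q_R\Omega\|=O(R^{-1/2}).$$

So (3.2) gives $\langle\Omega,\delta_K(B)\Omega\rangle=0$. The Poincaré transforms of $K$ span the conformal Lie algebra, so the same holds for every $\zeta$.

*Commutation relations.* Put $Z(\zeta,\zeta')=[\delta_\zeta,\delta_{\zeta'}]+\delta_{[\zeta,\zeta']}$. By covariance it vanishes if one argument is a Killing field. Let $D$ be the dilation field and let $K_\mu$ be the special conformal fields. The Jacobi identity shows that $Z(D,K_\mu)$ commutes with translations. Once this derivation is known to vanish, the same follows for $Z(K_\mu,K_\nu)$.

Let $Z$ be one of these derivations. Let $\phi$ be a field or $L$, and let $f_\lambda$ be an approximate $\delta$-function of width $\lambda\le1$. Then $Z^j\phi(f_\lambda)$ is $\lambda^j$, or $\lambda^{2j}$, times a sum of multiple commutators of $\phi(f_\lambda)$ with operators $T'_\lambda(h_i)$, where the $h_i$ are fixed. The energy bounds give

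$$\|Z^j\phi(f_\lambda)\Omega\|\le C_j\lambda^{j-n},$$

with $n$ independent of $j$. For $j>n$, translation covariance now implies $Z^j\phi(f)\Omega=0$ for all $f$.

Since $Z$ annihilates the vacuum state, it is skew-symmetric for the scalar product $\langle B\Omega,B'\Omega\rangle$. Hence $Z\phi(f)\Omega=0$. As $\Omega$ is separating for local operators, $Z=0$. This proves (ii).

*The dimension of $T'$.* Let $\hat D\phi(x)$ and $\hat K\phi(x)$ be the fields obtained by applying to $\phi(x)$ the derivations of $D$ and $K$ centred at $x$. Put $t_j=\hat D^jT'_{vv}$.

The field $\hat Kt_j$ is the $vvv$-component of a tensor, so its spectral measure is $m^6$ times an invariant measure. But $\lambda^3\hat Kt_j(\lambda x)\Omega$ stays bounded as a distribution when $\lambda\to0$, by the energy bounds. This forces $\hat Kt_j=0$. Consequently

$$\delta_Dt_j=x\cdot\partial\,t_j+t_{j+1},\qquad\delta_Kt_j=K\cdot\partial\,t_j+2u\,(t_{j+1}-2t_j).$$

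For $\sigma=x^2<0$ write $\langle\Omega,t_i(x)t_j(0)\Omega\rangle=u^4w_{ij}(\sigma)$. The two Ward identities give

$$w_{i+1,j}=w_{i,j+1}=-(\sigma\partial_\sigma+2)\,w_{ij}.$$

So the function $w$ belonging to the field $t_1-4t_0$ satisfies

$$\sigma^6w=(\sigma\partial_\sigma)^2(\sigma^6w_{00}).$$

By the Källén–Lehmann representation, $w$ is an integral of the positive Bessel kernels $(s/|\sigma|)^{5/2}K_5(\sqrt{s|\sigma|})$ against a positive measure. Hence $\sigma^6w_{00}$ is a convex function of $\log|\sigma|$. It is bounded by (3.1), so it is constant. Thus $w=0$ and $t_1=4t_0$. Lorentz covariance and tracelessness give $\hat DT'=4T'$, which is (iii). ∎

## 5. Final comments

Assumptions 2.1–2.3 are not derived here from the Wightman axioms. They are hypotheses on the stress tensor, and none of them involves a symmetry beyond the Poincaré group. Inequality (4.1), Proposition 4.1 and the sum rule of Proposition 3.7 do not use 2.3.

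Suppose the end points are conformal theories with their usual contact terms, and $\tau$ obeys the Ward identity also on the diagonal. Then $\mathfrak a(0)$ and $\mathfrak a(\infty)$ are the coefficients of the dilaton–dilaton–graviton vertex, which is identified in [11, 12] with a fixed multiple of the Euler anomaly; see also [20]. We have not rederived this identification. With it, Theorem 2.6 is the inequality $a_{UV}>a_{IR}$ for every such trajectory that is not conformal.

As in [18], the symmetry obtained is infinitesimal. We have not integrated it to a covariant action on a net of von Neumann algebras, which is the setting of [2]. Nor do we claim that different scaling sequences give the same conformal theory.

Finally, the dimension enters the argument essentially in two places. In four dimensions the second moment of $\mu$ is dimensionless, and Lemma 1.1 uses the fact that two momenta leave only two other directions. The three-dimensional problem is not touched by this argument.
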